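\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\avP}[1]{\langle #1\rangle_{\mathcal{P}}}
\newcommand{\avH}[1]{\langle #1\rangle_{\mathcal{H}}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Prime twists of elliptic curves]{Central values of prime quadratic twists of elliptic curves over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain an asymptotic formula for the mean central value of the $L$--functions of the quadratic twists, by monic irreducible polynomials, of a non-isotrivial elliptic curve over $\F_q(t)$. It holds for every $q$ coprime to $6$ and settles a problem left open by Bui and Florea. We also show that, whenever the root number permits, a positive proportion of these twists have analytic rank $0$ and a positive proportion have analytic rank $1$.
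\end{abstract}
\maketitle

\section{Introduction}

Fix a prime power $q$ coprime to $6$ and an elliptic curve $E/\F_q(t)$ with non-constant $j$--invariant. This paper concerns the central values $L(E\otimes\chi_P,\frac12)$, where $P$ runs over the set $\mathcal{P}_{2g+1}$ of monic irreducible polynomials of degree $2g+1$ and $g\to\infty$.

Bui and Florea \cite{BF} evaluated the mean of the central derivative in this family, which has size $g$, with an error $O_\varepsilon(g^{1/4+\varepsilon})$. They deduced the existence of a twist of analytic rank $1$. The mean of the central value should have constant size, which is below that error, and they left it open. We prove the following. The root number of $E\otimes\chi_P$ is $\epsilon=\epsilon_0\chi_P(M)$, where $M$ is the product of the finite primes of multiplicative reduction and the sign $\epsilon_0$ depends only on $E$.

\begin{theorem}\label{thm1}
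As $g\to\infty$, we have
\[
\frac1{|\mathcal{P}_{2g+1}|}\sum_{P\in\mathcal{P}_{2g+1}}L(E\otimes\chi_P,\tfrac12)=C_E^++o(1)
\]
and
\[
\frac1{|\mathcal{P}_{2g+1}|}\sum_{P\in\mathcal{P}_{2g+1}}\frac{1-\epsilon}2L'(E\otimes\chi_P,\tfrac12)=2(\log q)C_E^-\,g+o(\log g),
\]
where $C_E^\pm$ is given by \eqref{const}. The constant $C_E^\pm$ is positive unless $M=1$ and $\epsilon_0=\mp1$, in which case every term of the corresponding sum is zero.
\end{theorem}

The method allows a mollifier, and this gives our second result.

\begin{theorem}\label{thm2}
Let $\kappa\in\{0,1\}$, and suppose that $M\ne1$ or $\epsilon_0=(-1)^\kappa$. There is $c_E>0$ such that, for all large $g$,
\[
\big|\{P\in\mathcal{P}_{2g+1}:\operatorname{ord}_{s=1/2}L(E\otimes\chi_P,s)=\kappa\}\big|\ge c_E|\mathcal{P}_{2g+1}|.
\]
\end{theorem}

By the theorems of Tate and Milne \cite{Ta,Mi}, the case $\kappa=0$ has the following consequence.

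\begin{corollary}
Suppose that $M\neq1$ or $\epsilon_0=1$. For large $g$, the Mordell--Weil and Tate--Shafarevich groups of $E\otimes\chi_P$ are finite for a positive proportion of $P\in\mathcal{P}_{2g+1}$.
\end{corollary}

No largeness of $q$ is assumed. We do not obtain a rate for the $o(1)$ or a numerical value for $c_E$.

For twists by square-free polynomials, Bui, Florea, Keating and Roditty-Gershon \cite{BFKR} computed the first moment and the leading term of the second. Over $\mathbb{Q}$, the leading term of the second moment is due to Soundararajan and Young \cite{SY} under GRH, and to Li \cite{Li} unconditionally. Recent density one results, such as those of \cite{OA} on Goldfeld's conjecture and of \cite{KPS} on Chowla's conjecture, give no information about primes, which have density zero. For Dirichlet $L$--functions of prime conductor, the second moment was studied in \cite{AK,BF} over $\F_q(t)$ and in \cite{BP,Sec} over $\mathbb{Q}$. The sums there have the same length as ours, but the main term is larger by three powers of the logarithm of the conductor.

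Bergstr\"om, Diaconu, Petersen and Westerland \cite{BDPW} and Miller, Patzt, Petersen and Randal-Williams \cite{MPPR} used the homology of braid groups to find each moment of quadratic Dirichlet $L$--functions when $q$ is large enough. Related vanishing theorems appear in \cite{ES,Ma}. The restriction on $q$ comes from the exponential growth of the Betti numbers. Diaconu, Pa\c{s}ol and Popa \cite{DPP} evaluated a weighted fourth moment by a different method, based on the affine root system $D_4^{(1)}$.

We now describe the proof. Put $n=2g+1$. The Weil bound handles the approximate functional equation except for a piece $Y$, made of the terms whose degree is close to $n$. The mean square of $Y$ is not small. We show that the mean of $|Y|$ is nevertheless $o(1)$. This is the better than square-root cancellation found by Harper \cite{Ha1,Ha2}, and we use a simple form of his barrier argument. (Wang and Xu \cite{WX} obtained such cancellation for long character sums assuming the Ratios Conjecture.) Since only an upper bound for a non-negative quantity is needed, the primes may be replaced by sieve weights, and the parity problem does not arise.

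For this we need the second moment over square-free polynomials with a power saving, for every $q$, and uniformly in twists of degree up to $\delta n$. It is proved in Sections \ref{sec:coh} and \ref{sec:second}. As in \cite{BDPW}, we expand in irreducible characters, and a vanishing theorem then bounds the size of the Frobenius eigenvalues. To bound their number, we complete the sum with the intersection cohomology weights of Diaconu and Pa\c{s}ol \cite{DP} and Sawin \cite{Sa}. By work of Kapranov and Schechtman \cite{KS} (see also \cite{SW}), these weights are governed by a Nichols algebra. Ours is of type $D_4^{(1)}$, so it grows subexponentially, and this removes the restriction on $q$.

\section{Background}

All polynomials in $t$ are monic, $|f|=q^{\deg f}$, and $Q$ denotes an irreducible. Let $\mathcal{H}_m$ be the set of square-free polynomials of degree $m$, and put $\chi_D(f)=(\frac Df)$. Let $\Delta$ be the product of the finite primes of bad reduction. Throughout, $n=2g+1$ is large. We write $\avP{\cdot}$ for the average over $\mathcal{P}_n$ and $\avH{\cdot}$ for the average over
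\[
\mathcal{H}=\{D\in\mathcal{H}_n:(D,\Delta)=1\}.
\]
Note that $\mathcal{P}_n\subset\mathcal{H}$ and $|\mathcal{H}|\asymp n|\mathcal{P}_n|$. Implied constants may depend on $q$ and $E$.

The normalized Euler factors of $E$ are
\[
L_Q(x)=\sum_{j\ge0}\frac{\lambda(Q^j)x^j}{|Q|^{j/2}}=
\begin{cases}
(1-\lambda(Q)x|Q|^{-1/2}+x^2|Q|^{-1})^{-1}&\text{if }Q\nmid\Delta,\\
(1-a_Qx|Q|^{-1})^{-1}&\text{if }Q\mid\Delta.
\end{cases}
\]
Here $\lambda$ is real and multiplicative, $|\lambda(Q^j)|\le j+1$, and $a_Q=\pm1$ if $Q\mid M$, while $a_Q=0$ at the other bad primes. On $\Delta\ne0$ the numbers $\lambda(Q)$ are the Frobenius traces of a lisse $\overline{\mathbb{Q}}_\ell$--sheaf $\mathcal{F}$ of rank two and weight zero. It is tame because $(q,6)=1$, and its geometric monodromy group is $\mathrm{SL}_2$ because $j(E)$ is not constant. Deligne's theorem \cite{De} for $\Sym^2\mathcal{F}$ gives
\begin{equation}\label{rs}
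\sum_{\deg Q=j}\frac{\lambda(Q)^2}{|Q|}=\frac1j+O(q^{-j/2}),
\end{equation}
and the same formula holds with $\lambda(Q)^2$ replaced by $1$.

Every $D\in\mathcal{H}$ is $t$ times a square in the completion at infinity. So the Euler factor $L_\infty(u)$ of $E\otimes\chi_D$ at infinity is independent of $D$ and $g$. It has no zeros or poles in $|u|<\sqrt q$. With $u=q^{1/2-s}$,
\[
L(E\otimes\chi_D,s)=\LL(u)=L_\infty(u)\prod_QL_Q\big(\chi_D(Q)u^{\deg Q}\big)=\sum_{a=0}^{\nn}c_au^a .
\]
The degree $\nn=2n+O(1)$ does not depend on $D\in\mathcal{H}$, all zeros lie on $|u|=1$, and
\begin{equation}\label{fe}
\LL(u)=\epsilon u^{\nn}\LL(1/u),\qquad\epsilon=\epsilon_0\chi_D(M);
\end{equation}
see \cite[Section 2]{BF}. The constants in Theorem \ref{thm1} are
\begin{equation}\label{const}
C_E^\pm=L_\infty(1)\Big(1\pm\epsilon_0\prod_{Q\mid M}\frac{a_Q}{|Q|}\Big)\prod_Q\frac{L_Q(1)+L_Q(-1)}2 .
\end{equation}
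The last product, ordered by degree, converges to a positive number by \eqref{rs}.

Let $X$ be a completely multiplicative function with values in $\{0,\pm1\}$. A \emph{Dirichlet polynomial} is a finite sum $\Phi=\sum\phi(f)X(f)$, and $\|\Phi\|=\sum|\phi(f)|$. We say that $\Phi$ has \emph{length} at most $y$ if $\|\Phi\|\le q^y$ and only $f$ of degree at most $y$ occur. Lengths add under multiplication. We regard $c_a$ and $\epsilon$ as Dirichlet polynomials, and we put
\[
F_y(u)=L_\infty(u)\prod_{\deg Q\le y}L_Q\big(X(Q)u^{\deg Q}\big).
\]
Inside $\avP{\cdot}$ and $\avH{\cdot}$ we take $X=\chi_D$. We also use two random models, in both of which the $X(Q)$ are independent and symmetric. Under $\E^*$ they are $\pm1$. Under $\E$ we have $X(Q)=0$ with probability $1/(|Q|+1)$ if $Q\nmid\Delta$, and $X(Q)=\pm1$ if $Q\mid\Delta$.

\section{Preliminary lemmas}

We begin with three standard consequences of the Riemann hypothesis.

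\begin{lemma}\label{weil}
Let $\eta>0$.
\begin{enumerate}
\item[(i)] If only $f$ of degree less than $2n$ occur in $\Phi$, then $\avP{\Phi}=\E^*\Phi+O(nq^{-n/2}\|\Phi\|)$.
\item[(ii)] We have $\avH{X(f)}=\E X(f)+O_\eta(q^{-n/2+\eta n}|f|^\eta)$.
\item[(iii)] Let $R$ be a square-free multiple of $\Delta$, let $r\mid R^\infty$, and let $d$ be square-free and coprime to $R$. Then
\[
\LL_R(u,rd)=\prod_{Q\nmid R}L_Q\big(\chi_{rd}(Q)u^{\deg Q}\big)
\]
is a polynomial, and it is $O_\eta(|Rd|^\eta)$ for $|u|\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $D\mapsto\chi_D(f)$ is a Dirichlet character modulo $f$, which is principal only when $f$ is a square. So (i) is the Weil bound for sums over primes \cite[Lemma 3.3]{BF}, and (ii) follows from Perron's formula and the Lindel\"of bound. Part (iii) is the Lindel\"of bound for the twist of $E$ by $rd$, since the omitted Euler factors cost $O_\eta(|R|^\eta)$.
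\end{proof}

\begin{lemma}\label{euler}
Let $\Phi$ have length at most $y\le n$. The series
\[
\ZZ_\Phi(u,v)=(1-uv)\sum_{a,b\ge0}\E[\Phi c_ac_b]u^av^b\qquad\text{and}\qquad\sum_{a\ge0}\E^*[\Phi c_a]u^a
\]
are holomorphic and $O(q^{2y})$ for $|u|,|v|\le q^{1/8}$. If each of $|u|$, $|v|$ and $uv$ is $1+O(1/n)$, then
\[
\ZZ_\Phi(u,v)\ll n^{-1}\E|\Phi F_n(u)F_n(v)|.
\]
\end{lemma}

\begin{proof}
For $\Phi=X(w)$ the double sum is an Euler product. Its factor at a prime $Q\nmid w\Delta$ of degree $j$ is
\[
1+\frac{\lambda(Q)^2(uv)^j+(\lambda(Q)^2-1)(u^{2j}+v^{2j})}{|Q|}+O(|Q|^{-3/2}),
\]
and the other factors are $O(1)$. By \eqref{rs}, $\ZZ_{X(w)}$ is holomorphic and $O(|w|)$. The single sum is treated in the same way. For the last claim, the product of $1-uv$ and the factors with $j>n$ is $\exp(-\sum_{j\le n}(uv)^j/j+O(1))\ll1/n$.
\end{proof}

\begin{lemma}\label{major}
Let $\mu$ be a measure on a Euclidean space with $\int e^{C|x|}d\mu<\infty$ for all $C$. Let $\mathcal{C}$ be a closed set and let $\eta>0$. There is a positive polynomial $p\ge\mathbf{1}_{\mathcal{C}}$ such that $\nabla\log p$ is bounded and $\int p\,d\mu\le\mu(\mathcal{C})+\eta$.
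\end{lemma}

\begin{proof}
Approximate $\mathbf{1}_{\mathcal{C}}$ from above by a continuous function, and approximate that uniformly on a large ball $|x|\le\rho$ by a trigonometric polynomial. This gives a trigonometric polynomial $f$ with $0\le f\le2$ such that $f+|x|^2/\rho^2$ majorizes $\mathbf{1}_{\mathcal{C}}$ and has integral at most $\mu(\mathcal{C})+\eta/2$. Replace $f$ by its Taylor polynomial of degree $2j-1$ plus the bound $(C|x|)^{2j}/(2j)!$ for the remainder. The increase in the integral tends to $0$ as $j\to\infty$. Finally add a small positive multiple of $(1+|x|^2)^j$.
\end{proof}

\section{Cohomological bounds}\label{sec:coh}

Let $R$ be a square-free multiple of $\Delta$ of degree $s$, and let $r,w\mid R^\infty$. Put $U=\mathbb{A}^1\setminus\{R=0\}$. Since $\mathcal{F}$ is tame and geometrically irreducible, $s\ge2$. Define $\Omega=(u-v)(1-uv)$ and
\[
T(m;R,r,w)=\sum_{\substack{d\in\mathcal{H}_m\\(d,R)=1}}\chi_d(w)\LL_R(u,rd)\LL_R(v,rd).
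\]
We call $(a,b)$ \emph{$\theta$--interior for $m$} if its distance, in the maximum norm, from each of the four points of $\{0,2m\}^2$ is at least $\theta m$. These definitions make sense over any finite extension $\F_{q'}$ of $\F_q$, with $R,r,w\in\F_{q'}[t]$.

\begin{proposition}\label{size}
Let $m$ be large, let $s\le m/1000$, and let $(a,b)$ be $\frac1{40}$--interior for $m$. Then over $\F_{q'}$ we have
\[
[u^av^b]\,\Omega T(m;R,r,w)\ll_m(q')^{m-m/4000},
\]
uniformly in $q',R,r,w$.
\end{proposition}

Next we extend the sum to all $d$, following \cite{DP,Sa}. Write $\chi(\varphi)$ for the quadratic Kummer sheaf of a function $\varphi$. We shift intermediate extensions so that they lie in degree $0$ generically. Take coordinates $x_1,\dots,x_m,y_1,\dots,y_{a+b}$ on $U^{m+a+b}$. Tensor the intermediate extension of $\chi(\prod_{i,j}(y_j-x_i))$ with the lisse sheaf
\begin{equation}\label{lisse}
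\bigotimes_i\chi\big((-1)^{\deg w}w(x_i)\big)\otimes\bigotimes_j\big(\mathcal{F}\otimes\chi(r)\big)(y_j).
\end{equation}
Push the result forward to $\mathcal{U}=\Sym^mU\times\Sym^aU\times\Sym^bU$, and take invariants under $S_m\times S_a\times S_b$. This gives a complex $\mathcal{K}$, pure of weight $0$, on the space $\mathcal{U}$ of triples $(d,f_1,f_2)$ of polynomials of degrees $m,a,b$ coprime to $R$.

\begin{proposition}\label{number}
For every $\eta>0$ there is $C_\eta$ such that
\[
\sum_i\dim H^i_c(\mathcal{U}_{\overline{\F}_q},\mathcal{K})\le C_\eta^{s}e^{\eta(m+a+b)}.
\]
At a point where all roots of $df_1f_2$ coincide, the stalk of $\mathcal{K}$ has total dimension at most $C_\eta e^{\eta(m+a+b)}$. If $m\ge2$, it lies in degrees at most $\min(m+a+b-2,5m)$.
\end{proposition}

Both proofs pass to characteristic zero. Lift the roots of $R$ to the Witt ring $\mathcal{O}$ of $\overline{\F}_q$, and embed $\mathcal{O}$ in $\mathbb{C}$. Tame lisse sheaves on $U$ lift to $\mathcal{O}$ with the same geometric monodromy \cite[XIII]{SGA}. The space of $j$ distinct ordered points of $U$ has a smooth projective compactification $\overline U_j$ over $\mathcal{O}$ with relative normal crossings boundary, namely a fibre of $\overline M_{0,s+1+j}\to\overline M_{0,s+1}$. By Abhyankar's lemma, a lisse sheaf on the complement of some of the boundary divisors is tame along them. Its extension by zero is therefore locally acyclic over $\mathcal{O}$, and has the same cohomology on the two geometric fibres.

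\subsection{A vanishing lemma}
Let $\Sigma$ be a closed disc with $s$ punctures and a base point $*$ on the boundary. Let $G_m$ be the braid group of $m$ points $p_1,\dots,p_m$ of $\Sigma$, and let $\sigma_i$ be the standard half twist of $p_i$ and $p_{i+1}$. We view $G_l\subset G_m$ as the braids supported in a smaller disc which contains the punctures and $p_1,\dots,p_l$. All modules are finite-dimensional over $\overline{\mathbb{Q}}_\ell$.

The group $G_m$ acts on the free group $\Gamma_m=\pi_1(\Sigma\setminus\{p_1,\dots,p_m\},*)$. There is a $G_m$--invariant surjection $\Gamma_m\to\Pi=\pi_1(\Sigma,*)\times\mathbb{Z}/2$, whose second coordinate is the total winding number about the $p_i$. So for a representation $\rho$ of $\Pi$ the cocycles
\[
Z_m(\rho)=Z^1(\Gamma_m,\rho)=H^1(\Sigma\setminus\{p_1,\dots,p_m\},*;\rho)
\]
form a $G_m$--module. Call a $G_m$--module \emph{admissible} if each of its composition factors is a subquotient of some
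\begin{equation}\label{basic}
\psi\otimes Z_m(\rho_1)\otimes\dots\otimes Z_m(\rho_j),
\end{equation}
where $\psi$ is a character factoring through $H_1(\Sigma)$. Restriction to $G_{m-1}$ preserves admissibility, because $Z_m(\rho)$ restricts to $Z_{m-1}(\rho)$ plus a trivial module.

Under the group generated by the $\sigma_i$, the module $Z_m(\rho)$ is a sum of trivial modules, permutation modules and unreduced Burau modules at $-1$. Hence $\sigma_i^2$ is unipotent on admissible modules, and we put $N_i=\log\sigma_i^2$. Call a module \emph{$k$--small} if $N_1N_3\cdots N_{2k+1}$ acts on it as zero. Then $Z_m(\rho)$ is $1$--small. Any $j$ of these $N_i$ are simultaneously conjugate to the first $j$ of them. By the Leibniz rule, the tensor product of a $(k-1)$--small module and a $1$--small module is therefore $k$--small.

\begin{lemma}\label{vanish}
Let $l\ge2k+2$, and let $V$ be an admissible $G_m$--module none of whose $G_l$--composition factors is $k$--small. Then $H^i(G_m,V)=0$ whenever $i\le k$ and $m\ge l+4i+4$.
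\end{lemma}

\begin{proof}
We use induction on $i$. The case $i=0$ holds because the trivial module is $k$--small. Let $i\ge1$. We may assume that $V$ is irreducible, and hence a subquotient of \eqref{basic}. Put $G'=G_{m-3}$.

\emph{Step 1: restriction from $H^i(G_m,V)$ to $H^i(G',V)$ is injective.}
Consider the complex whose $p$--simplices are isotopy classes of $p+1$ arcs from $*$ to distinct points among $p_1,\dots,p_{m'}$, disjoint except at $*$. It is $(m'-2)$--connected \cite[Proposition 7.2]{HW}. The group $G_{m'}$ is transitive on $p$--simplices, with stabilizers conjugate to $G_{m'-p-1}$. So there is a spectral sequence with $E_1^{p,j}=H^j(G_{m'-p-1},V)$ which converges to $H^{p+j}(G_{m'},V)$ in degrees at most $m'-2$. For $m'\in\{m,m-1,m-2\}$ and $p\ge1$ we have $E_1^{p,i-p}=0$ by induction. Each of the three successive restrictions is therefore injective.

\emph{Step 2: a map which kills the restricted classes.}
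Enclose $p_{m-1}$ and $p_m$ in a small disc $\mathbb{D}$. Translating $\mathbb{D}$ along loops gives a homomorphism $\Gamma\rtimes G_{m-2}\to G_m$, where $\Gamma=\Gamma_{m-2}$. Define the $G'$--map
\[
\iota:V\to Z^1(\Gamma,V)\oplus V\oplus V,\qquad x\mapsto\big(\partial x,(\sigma_{m-2}-1)x,(\sigma_{m-1}-1)x\big),
\]
where $\partial$ is the coboundary. As $\Gamma$ is free, there is an exact sequence
\[
H^i(\Gamma\rtimes G_{m-2},V)\to H^i(G_{m-2},V)\xrightarrow{\ \partial\ }H^i(G_{m-2},Z^1(\Gamma,V)).
\]
Also $\sigma_{m-2}$ and $\sigma_{m-1}$ centralize $G'$, so they fix every class restricted from $G_m$. Hence $\iota_*$ kills the image of $H^i(G_m,V)$. It remains to show that $\iota$ is injective and that $H^{i-1}(G',\operatorname{coker}\iota)=0$, for then $\iota_*$ is injective.

\emph{Step 3: $\iota$ is injective.}
In this step relabel the last five points as $1,\dots,5$. On the Burau module, $\sigma_j$ is the transvection $x\mapsto x+\langle x,\delta_j\rangle\delta_j$. Here $\langle\delta_j,\delta_{j+1}\rangle=\pm1$, and the other pairings among the $\delta_j$ vanish. Write $\delta\cdot\delta'$ for the map $x\mapsto\langle x,\delta\rangle\delta'+\langle x,\delta'\rangle\delta$.

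Let $\gamma\in\Gamma$ move the pair $4,5$ once around the pair $1,2$. It is the product of $\sigma_1^{-2}\sigma_4^{-2}$ and the Dehn twist about a curve enclosing these four points. That twist acts as the square of the transvection along $\delta_1\pm\delta_4$. So $\gamma$ acts as $1\pm2\delta_1\cdot\delta_4$, and a conjugate $\gamma'$ of $\gamma$ under $\langle\sigma_3,\sigma_4\rangle$ acts as $1\pm2\delta_1\cdot\delta_3$. The commutator of these two maps is $x\mapsto x\pm8\langle x,\delta_1\rangle\delta_1$. Since $\gamma$ and $\gamma'$ are pure braids, it follows that $[\gamma,\gamma']$ acts on \eqref{basic} as $\sigma_1^{\pm8}$.

The kernel of $\iota$ is fixed by $\gamma$, $\sigma_3$ and $\sigma_4$. So it is fixed by $\sigma_1^8$, and hence by the unipotent element $\sigma_1^2$. The kernel is a $G'$--module and the half twists in $G'$ are conjugate, so it is $0$--small. By hypothesis it is zero.

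\emph{Step 4: the cokernel.}
Restrict classes in $Z_m(\rho)$ first to the complement of $\mathbb{D}$ and then to $\partial\mathbb{D}$. The monodromy around $\partial\mathbb{D}$ is trivial, because $\mathbb{D}$ contains two points. We obtain a $\Gamma\rtimes G_{m-2}$--filtration of $Z_m(\rho)$ with graded pieces
\[
H^1(\mathbb{D}\setminus\{p_{m-1},p_m\},\partial\mathbb{D};\rho)\cong\rho,\qquad Z_{m-2}(\rho),\qquad H^1(\partial\mathbb{D};\rho)\cong\rho .
\]
The group $\Gamma$ acts trivially on the middle piece and by parallel transport on the other two, on which $G_{m-2}$ acts trivially. So $\Gamma\rtimes G_{m-2}$ acts on its composition factors in $V$ through the quotient $\Pi\times G_{m-2}$. Each such factor is $\rho'\otimes V'$, where $\rho'$ is a representation of $\Pi$ and $V'$ is a $G_{m-2}$--composition factor of $V$. The functor $Z^1(\Gamma,\cdot)$ is exact. Hence $Z^1(\Gamma,V)$ is filtered by modules $Z_{m-2}(\rho')\otimes V'$, and it is admissible.

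A $G_l$--composition factor $V_1$ of $Z^1(\Gamma,V)$ thus occurs in some $Z\otimes V_2$, where $Z$ is irreducible and $1$--small and $V_2$ is a $G_l$--composition factor of $V$. By Chevalley's theorem $Z\otimes V_2$ is semisimple, so $V_2$ embeds in $Z^\vee\otimes V_1$. As $V_2$ is not $k$--small, $V_1$ is not $(k-1)$--small. The induction hypothesis now applies to $\operatorname{coker}\iota$, with $(m,k,i)$ replaced by $(m-3,k-1,i-1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{size}]
Let $\V$ be the first cohomology of $\mathbb{P}^1$ with coefficients in the middle extension of $\mathcal{F}\otimes\chi(rd)$, normalized to weight $0$. As $d$ varies, it is an orthogonal local system on the configuration space of $U$, and $2m-4\le\dim\V\le2m+2s-2$. Let $\Theta_d$ be its Frobenius. Then $\LL_R(u,rd)$ is $\det(1-u\Theta_d)$ times a polynomial of degree at most $2s+2$, whose coefficients are linear combinations of characters $\chi_d(w')$, $w'\mid R^\infty$, of total weight $O_m(1)$.

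Let $e_j$ be the character of $\wedge^j\V$. For $\frac12\dim\V\ge a'\ge b'\ge0$, the coefficient of $u^{a'+1}v^{b'}$ in $\Omega\det(1-u\Theta)\det(1-v\Theta)$ is
\[
\pm(e_{a'}e_{b'}-e_{a'+1}e_{b'-1}-e_{a'-1}e_{b'-1}+e_{a'}e_{b'-2}).
\]
By Weyl's formula, this is up to sign the character of the irreducible representation of $\mathrm{O}(\V)$ whose diagram has two columns, of lengths $a'$ and $b'$. The symmetries $u\leftrightarrow v$ and $u\mapsto1/u$ reduce every other non-zero coefficient to this case, up to a twist by the determinant. Since $(a,b)$ is interior, only $a'\ge m/50$ occurs.

Let $V$ be such a representation, tensored with the character attached to $\chi_d(ww')$, and put $k=\lfloor m/1000\rfloor$. We claim that $H^i(G_m,V)=0$ for $i\le k$. The proposition follows from the claim by comparison with characteristic zero, Poincar\'e duality and Deligne's bound, since the Betti numbers are $O_m(1)$.

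Let $\rho$ be the representation of $\pi_1(\Sigma)$ given by $\mathcal{F}\otimes\chi(r)$. It is irreducible, with a symplectic basis $\mathbf{e},\mathbf{f}$. The module $\V$ is a subquotient of $Z_m(\rho\otimes\mathrm{sgn})$, so $V$ is admissible. Let $l$ be the largest odd integer not exceeding $m-4k-4$. A disc around $p_1,\dots,p_l$ contributes a non-degenerate subspace $\V_l=\rho\otimes\mathsf{A}$ of $\V$, where $\mathsf{A}$ is the symplectic space with basis $\delta_1,\dots,\delta_{l-1}$. We have
\[
\mathfrak{so}(\V_l)=\wedge^2\V_l=\Sym^2\mathsf{A}\oplus(\Sym^2\rho\otimes\wedge^2\mathsf{A}).
\]

Let $\mathfrak{g}$ be the Lie algebra of the Zariski closure of $G_l$ in $\mathrm{O}(\V)$. By the Picard--Lefschetz formula, $N_j$ is a non-zero multiple of $\mathbf{e}\delta_j\wedge\mathbf{f}\delta_j$. These elements generate $\mathfrak{sp}(\mathsf{A})=\Sym^2\mathsf{A}$. In particular $\mathfrak{g}$ contains $\mathbf{e}\delta_1\wedge\mathbf{f}\delta_{l-1}-\mathbf{f}\delta_1\wedge\mathbf{e}\delta_{l-1}$. Move the pair $p_{l-1},p_l$ along a loop $\gamma$ of $\Sigma$ which avoids the arc from $p_1$ to $p_2$. This fixes $\rho\otimes\delta_1$ and acts on $\rho\otimes\delta_{l-1}$ by $\pm\rho(\gamma)$. By Burnside's theorem, $\mathfrak{g}$ contains all of $(\rho\otimes\delta_1)\wedge(\rho\otimes\delta_{l-1})$. Applying $\mathfrak{sp}(\mathsf{A})$, we see that $\mathfrak{g}$ contains the tensor product of $\Sym^2\rho$ with the primitive part of $\wedge^2\mathsf{A}$. So $\mathfrak{g}\cap\mathfrak{so}(\V_l)$ is a subalgebra of codimension at most $3$ in $\mathfrak{so}(\V_l)$. As $l$ is large, $\mathfrak{g}\supset\mathfrak{so}(\V_l)$.

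Every $G_l$--composition factor of $V$ is thus an $\mathfrak{so}(\V_l)$--module. The codimension of $\V_l$ is at most $m/100+10$, and each step of the branching rule for orthogonal Lie algebras removes at most one row. So every $\mathfrak{so}(\V_l)$--constituent of $V$ has at least $m/100-10\ge2k+2$ rows. In a suitable basis, $N_1,N_3,\dots,N_{2k+1}$ are root vectors for the strongly orthogonal roots $\varepsilon_1+\varepsilon_2,\dots,\varepsilon_{2k+1}+\varepsilon_{2k+2}$. The lowest weight of a constituent pairs negatively with each of these roots, so $N_1N_3\cdots N_{2k+1}$ does not kill the lowest weight vector. Hence no factor is $k$--small, and Lemma \ref{vanish} proves the claim.
\end{proof}

\subsection{Betti numbers}
For $\gamma=(\gamma_0,\dots,\gamma_4)$, consider the affine space of polynomials $(d,g_1,\dots,g_4)$ of these degrees. Let $K_\gamma$ be the intermediate extension of $\chi(\operatorname{Res}(g_1g_2g_3g_4,d))$ to this space. Wherever the sheaves on $U$ are trivialized, $\mathcal{K}$ is the direct sum of the direct images of the $K_\gamma$ with
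\begin{equation}\label{colours}
\gamma_0=m,\qquad\gamma_1+\gamma_2=a,\qquad\gamma_3+\gamma_4=b,
\end{equation}
under the finite maps $f_1=g_1g_2$, $f_2=g_3g_4$.

Let $\mathfrak{B}(\tau)$ be the Nichols algebra on generators $z_0,\dots,z_4$ with braiding $z_i\otimes z_j\mapsto\tau_{ij}z_j\otimes z_i$. Here $\tau_{ii}=\tau$, $\tau_{0i}=\tau^{-1}$ for $i\ge1$, and $\tau_{ij}=1$ otherwise. It is the quotient of the free algebra by the kernels of the quantum symmetrizers, and is a braided Hopf algebra in which the $z_i$ are primitive. Put $\mathfrak{B}=\mathfrak{B}(-1)$. Let $\mathsf{b}_\gamma$ and $\mathsf{t}_\gamma$ be the dimensions of the parts of multidegree $\gamma$ of $\mathfrak{B}$ and of $\operatorname{Tor}_*^{\mathfrak{B}}(\mathbb{Q},\mathbb{Q})$.

We use the following case of \cite[Section 3.3]{KS}. Over $\mathbb{C}$, the stalk of $K_\gamma$ at the origin has total dimension $\mathsf{t}_\gamma$, and the stalk there of its cohomology with supports in the locus where all roots are real has dimension $\mathsf{b}_\gamma$. By Verdier duality and scaling, $\mathsf{t}_\gamma$ and $\mathsf{b}_\gamma$ are also the total dimensions of the compactly supported cohomology of $K_\gamma$ on the whole space and on the real-rooted locus.

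\begin{lemma}\label{growth}
The series $\mathsf{b}(x)=\sum\mathsf{b}_\gamma x^{|\gamma|}$ and $\mathsf{t}(x)=\sum\mathsf{t}_\gamma x^{|\gamma|}$ converge for $0\le x<1$.
\end{lemma}

\begin{proof}
For transcendental $\tau$, the algebra $\mathfrak{B}(\tau)$ is a twist of the positive part of the quantum group of type $D_4^{(1)}$. It has the Hilbert series of the enveloping algebra of the positive part of the affine Lie algebra \cite[Chapter 33]{Lu}. The number of positive roots of each height, with multiplicity, is bounded, so this series converges for $x<1$. The ranks of the symmetrizers cannot increase on specializing to $\tau=-1$. This deals with $\mathsf{b}(x)$.

The subring of $\mathfrak{B}$ generated by the $z_i$ is a braided Hopf algebra which is free over $\mathbb{Z}$. Modulo $2$ the braiding is trivial. So the reduction is an ordinary connected Hopf algebra over $\F_2$, generated by primitive elements, with Hilbert series $\mathsf{b}(x)$. By \cite[Section 6]{MM} it is a restricted enveloping algebra. Its Poincar\'e--Birkhoff--Witt filtration has as associated graded a tensor product of algebras $\F_2[z]/(z^2)$, with generators of degrees $d_1,d_2,\dots$, say. The dimension of Tor cannot decrease on reducing modulo $2$ or on passing to the associated graded. Hence $\mathsf{b}(x)=\prod_i(1+x^{d_i})$ and
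\[
\mathsf{t}(x)\le\prod_i(1-x^{d_i})^{-1}=\prod_{j\ge0}\mathsf{b}(x^{2^j})<\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{number}]
We first work over $\mathbb{C}$. Cut $U(\mathbb{C})$ into $s$ disjoint parallel open rays, starting at the punctures, and an open set homeomorphic to the plane. Stratify $\mathcal{U}$ by the numbers of roots of $d$, $f_1$ and $f_2$ in each piece. The sheaves on $U$ are constant on each piece. The factors of the resultant which involve two different pieces give a rank one local system on a contractible space. So on a stratum, $\mathcal{K}$ is a sum of finite direct images of external products of complexes $K_\gamma$, one for each piece. Intermediate extensions are topological invariants. The open piece therefore contributes $\mathsf{t}_\gamma$ to the dimension of the compactly supported cohomology, and a ray contributes $\mathsf{b}_\gamma$. The total Betti number is at most the coefficient of $x^{m+a+b}$ in $\mathsf{t}(x)\mathsf{b}(x)^s$. The stalk in the statement has dimension $\sum\mathsf{t}_\gamma$, summed over \eqref{colours}. Both dimension bounds follow from Lemma \ref{growth} with $x=e^{-\eta}$.

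To transfer them to characteristic $p$, work over $\mathcal{O}$ on the part of $\overline U_{m+a+b}$ lying above $U^{m+a+b}$. Extend $\chi(\prod(y_j-x_i))$ smoothly across the boundary divisors where its monodromy is trivial, and by zero across the others. On each geometric fibre this is the intermediate extension. Tensor with \eqref{lisse}, extend by zero to $\overline U_{m+a+b}$, push forward to $\mathbb{P}^m\times\mathbb{P}^a\times\mathbb{P}^b$, and take invariants. The resulting complex $\mathcal{J}$ is locally acyclic over $\mathcal{O}$.

By the decomposition theorem \cite{BBD}, applied to the rank one sheaf, the extension by zero of $\mathcal{K}_{\mathbb{C}}$ is a direct summand of the geometric generic fibre of $\mathcal{J}$. Its nearby cycles form a direct summand $\mathcal{J}'$ of the special fibre. The specialization maps on stalks along sections are isomorphisms for $\mathcal{J}$, and so also for this summand. Thus $\mathcal{J}'$ has the same cohomology as $\mathcal{K}_{\mathbb{C}}$, and the same stalk at the point in question. On $\mathcal{U}$ the special fibre of $\mathcal{J}$ is pure, hence a sum of shifted simple perverse sheaves, and $\mathcal{J}'$ is all of it on a dense open set. So $\mathcal{K}$ is a direct summand of $\mathcal{J}'$, and the bounds hold for $\mathcal{K}$.

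The locus where all roots coincide has codimension $m+a+b-1$, so the support condition gives the degree bound $m+a+b-2$. Finally, if $\deg g_i\ge m$, then the resultant depends only on the residue of $g_i$ modulo $d$, and passing to this residue is a smooth map. So $K_\gamma$ is a smooth pullback of an intermediate extension on a space of dimension at most $5m$. This gives the bound $5m$.
\end{proof}

\section{The twisted second moment}\label{sec:second}

\begin{proposition}\label{second}
There is $\delta_0>0$ with the following property. If $\Phi$ has length at most $\delta_0n$, $|u|=e^{-2/n}$ and $|v|=e^{-1/n}$, then
\begin{align*}
\avH{\Phi\LL(u)\LL(v)}={}&\frac{\ZZ_\Phi(u,v)}{1-uv}+\frac{v^{\nn}\ZZ_{\epsilon\Phi}(u,1/v)}{1-u/v}+\frac{u^{\nn}\ZZ_{\epsilon\Phi}(1/u,v)}{1-v/u}\\
&+\frac{(uv)^{\nn}\ZZ_\Phi(1/u,1/v)}{1-1/(uv)}+O(q^{-\delta_0n}).
\end{align*}
Moreover, for $n/2\le a,b\le3n/2$,
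\begin{multline}\label{cov}
\avH{\Phi c_ac_b}=\frac1{2\pi}\int_{-\pi}^{\pi}\Big(\ZZ_\Phi(e^{i\theta},e^{-i\theta})e^{i(b-a)\theta}\\
+\ZZ_{\epsilon\Phi}(e^{i\theta},e^{-i\theta})e^{i(\nn-a-b)\theta}\Big)d\theta+O(q^{-\delta_0n}).
\end{multline}
\end{proposition}

The main step is to remove the dependence on $m$ from the constant in Proposition \ref{size}.

\begin{lemma}\label{bulk}
There is $\delta_1>0$ such that, over $\F_q$,
\[
[u^av^b]\,\Omega T(m;R,r,w)\ll q^{(1-\delta_1)m}
\]
whenever $s\le\delta_1m$, $a,b\le3m$, and $(a,b)$ is $\frac1{10}$--interior for $m$.
\end{lemma}

\begin{proof}
The trace function of $\mathcal{K}$ is $\chi_d(w)\chi_r(f_1f_2)\alpha(d;f_1,f_2)$, where $\alpha$ does not depend on $R,r,w$. Multiplication of coprime polynomials is \'etale, and intermediate extension commutes with \'etale pullback and external products. So if $df_1f_2$ is coprime to $d'f_1'f_2'$, then
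\[
\alpha(dd';f_1f_1',f_2f_2')=\chi_d(f_1'f_2')\chi_{d'}(f_1f_2)\alpha(d;f_1,f_2)\alpha(d';f_1',f_2').
\]
Near a square-free $d$ the divisor $\prod(y_j-x_i)$ has normal crossings, and the intermediate extension is the extension by zero. Hence $\alpha(d;f_1,f_2)=\lambda(f_1)\lambda(f_2)\chi_d(f_1f_2)$ for such $d$. By purity and Proposition \ref{number}, for $j\ge2$ we have
\begin{equation}\label{local}
|\alpha(Q^j;Q^a,Q^b)|\le C_\eta e^{\eta(j+a+b)}|Q|^{\frac12\min(j+a+b-2,\,5j)}.
\end{equation}

Put
\[
\beta(d,f_1,f_2)=\frac{\chi_d(w)\chi_r(f_1f_2)\alpha(d;f_1,f_2)}{\sqrt{|f_1f_2|}}u^{\deg f_1}v^{\deg f_2}.
\]
Let $T^\sharp(m;R,r,w)$ be the sum of $\beta$ over all $d,f_1,f_2$ coprime to $R$ with $\deg d=m$. Separating the square-full part of $d$ gives the first of the following identities of formal power series, and inclusion--exclusion gives the second:
\begin{align}
T^\sharp(m;R,r,w)&=\sum\beta(d,f_1,f_2)\,T(m-\deg d;R\rad d,rd,wf_1f_2),\label{id1}\\
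T(m;R,r,w)&=\sum\mu(\rad d)\beta(d,f_1,f_2)\,T^\sharp(m-\deg d;R\rad d,rd,wf_1f_2).\label{id2}
\end{align}
Both sums are over square-full $d$ coprime to $R$ with $\deg d\le m$, and $f_1,f_2\mid d^\infty$. Over these triples we have, uniformly in the field $\F_{q'}$,
\begin{equation}\label{rankin}
\sum\frac{|\alpha(d;f_1,f_2)|}{|d|\sqrt{|f_1f_2|}}|df_1f_2|^{1/30}\ll1.
\end{equation}
Indeed, use the first exponent in \eqref{local} when $a+b\le10j$ and the second otherwise. This shows that $d=Q^j$ contributes $O(|Q|^{-1-j/10})$.

The coefficients of $T$ are $O_{m,s}((q')^m)$ over $\F_{q'}$. Over $\F_q$ they are $O_\eta(q^{m+\eta(m+s)})$, by Lemma \ref{weil}(iii). By \eqref{id1} and \eqref{rankin} the same two bounds hold for $T^\sharp$. In either identity, the terms with $\deg(df_1f_2)>\theta m$ then satisfy these bounds with an extra factor $(q')^{-\theta m/30}$.

Let $m$ be large, $s\le10^{-4}m$, and let $(a,b)$ be $\frac1{20}$--interior. Truncate \eqref{id1} with $\theta=10^{-4}$ and apply Proposition \ref{size} to the remaining terms. With $c=10^{-6}$, this gives
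\begin{equation}\label{allq}
[u^av^b]\,\Omega T^\sharp(m;R,r,w)\ll_m(q')^{(1-c)m}.
\end{equation}
Now let $R,r,w\in\F_q[t]$ and $q'=q^j$. By the trace formula and Proposition \ref{number}, the left side is $\sum\pm\omega_i^j$, where the $\omega_i$ are independent of $j$ and number at most $4C_\eta^se^{\eta(m+a+b)}$. Cancel equal terms of opposite sign. Since \eqref{allq} holds for every $j$, each remaining $\omega_i$ has modulus at most $q^{(1-c)m}$. We now take $j=1$, and choose first $\eta$ and then $\delta\le10^{-4}$ small. This gives, over $\F_q$,
\[
[u^av^b]\,\Omega T^\sharp(m;R,r,w)\ll q^{(1-c/2)m}
\]
for $s\le\delta m$ and all $\frac1{20}$--interior $(a,b)$ with $a,b\le4m$. Insert this in \eqref{id2}, truncated with $\theta=\delta/4$, for $s\le\delta m/4$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{second}]
Below, $c$ and $\delta$ denote small positive constants. By linearity, it is enough to take $\Phi=X(w)$ with $\deg w\le\delta n$ and to obtain an error $O(q^{-cn})$. Consider the polynomial $\mathcal{S}_\Phi(u,v)=\Omega\avH{\Phi\LL(u)\LL(v)}$, of degree at most $\nn+2$ in each variable.

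Put $R=\rad(\Delta w)$. Only $D$ coprime to $R$ contribute, and for these
\[
\LL(u)=\LL_R(u,D)\cdot L_\infty(u)\sum_{f\mid R^\infty}\frac{\lambda(f)\chi_D(f)u^{\deg f}}{\sqrt{|f|}}.
\]
On $|u|=q^{1/8}$ the terms of the second factor have absolute sum $O(|R|)$. By Lemma \ref{weil}(iii) we may therefore discard its terms of degree above $n/10$. Lemma \ref{bulk} then shows that the $\frac15$--interior coefficients of $\mathcal{S}_\Phi$ are $O(q^{-cn})$.

For $a,b\le n/4$, Lemma \ref{weil}(ii) shows that the coefficients of $u^av^b$ in $\mathcal{S}_\Phi$ and in $(u-v)\ZZ_\Phi$ differ by $O(q^{-n/8})$. By Lemma \ref{euler}, the coefficients of the latter series are $O(|w|^2q^{-(a+b)/8})$, so those outside this square are negligible. The other three corners are given by
\[
\mathcal{S}_\Phi(u,v)=v^{\nn+2}\mathcal{S}_{\epsilon\Phi}(u,1/v)=u^{\nn+2}\mathcal{S}_{\epsilon\Phi}(1/u,v),
\]
which follows from \eqref{fe}. Add the four corner terms and divide by $\Omega$, which is $\gg n^{-2}$ in modulus. This proves the first formula.

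For \eqref{cov}, expand that formula in the region $|u|<|v|<1$. The coefficient of $u^av^b$ in the first term is the sum of $[u^iv^j]\ZZ_\Phi$ over $i-j=a-b$ and $i\le a$. In the second term it is the sum of $[u^iv^j]\ZZ_{\epsilon\Phi}$ over $i-j=a+b-\nn$ and $i\le a$. By Lemma \ref{euler} the condition $i\le a$ can be dropped. The last two terms involve only coefficients with $i\ge\nn-a$, and are negligible.
\end{proof}

\section{Upper bounds}

Let $W$ be a fixed real smooth function supported in $[-2,2]$. For $1\le H\le n/100$ and $\kappa\in\{0,1\}$, put
\begin{equation}\label{defY}
Y=\sum_aW\Big(\frac{a-\nn/2}H\Big)c_a,\qquad\Lambda_\kappa=\sum_{a=0}^{\nn}\Big(\frac{\nn}2-a\Big)^\kappa c_a.
\end{equation}
By \eqref{fe},
\[
\Lambda_0=L(E\otimes\chi_D,\tfrac12),\qquad(\log q)\Lambda_1=\frac{1-\epsilon}2L'(E\otimes\chi_D,\tfrac12).
\]
So $\Lambda_\kappa\ne0$ exactly when the analytic rank is $\kappa$. Call a positive function $\Psi$ of finitely many $X(Q)$ \emph{regular} if changing one value $X(Q)$ changes $\log\Psi$ by at most $100|Q|^{-1/3}$.

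\begin{proposition}\label{sieve}
Let $\Phi$ have length at most $\delta_0n/2$, and suppose that $0\le\Phi\le\Psi$ with $\Psi$ regular. Then for every $A>1$,
\begin{align}
\avP{\Phi Y^2}&\ll_{A,W}\frac Hn\int_{\mathbb{R}}\E^*\big[\Psi|F_n(e^{it/H})|^2\big]\frac{dt}{(1+|t|)^A}+\frac1n,\label{ubY}\\
n^{-2\kappa}\avP{\Phi\Lambda_\kappa^2}&\ll\max_{-2\le x\le2}\E^*\big[\Psi F_n(e^{x/n})^2\big]+\frac1n.\label{ubL}
\end{align}
\end{proposition}

\begin{proof}
For $y\ge1$, divide the primes of degree at most $y$ into the blocks
\[
I_j(y)=\{Q:2^{-j}y<\deg Q\le2^{1-j}y\},\qquad1\le2^{j-1}\le y.
\]
On each block $\sum1/|Q|\ll1$. We use the Brun--Hooley sieve weight \cite{FH}
\[
\nu=\prod_j\binom{\nu_j-1}{2j},\qquad\nu_j=\sum_{Q\in I_j(y)}(1-X(Q)^2).
\]
Its length is $\ll\sum_jj2^{-j}y\ll y$. Take $y$ to be a small fixed multiple of $n$, so that the length is at most $\delta_0n/2$. We have $\nu=1$ on $\mathcal{P}_n$, and
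\[
0\le\binom{\nu_j-1}{2j}\le\mathbf{1}_{\nu_j=0}+e^{-2j}4^{\nu_j}.
\]

Let $u,v$ be as in the last part of Lemma \ref{euler}. A sample of $\E$ is obtained from a sample of $\E^*$ by changing $X(Q)$ to $0$ on an independent random set of primes. Each change multiplies $\Psi|F_n(u)F_n(v)|$ by at most $\exp(C|Q|^{-1/3})$. Moreover
\[
\E\Big[\nu\prod_{X(Q)=0}e^{C|Q|^{-1/3}}\Big]\ll\prod_j\big(\mathbb{P}(\nu_j=0)+O(e^{-2j})\big)\ll\prod_j\mathbb{P}(\nu_j=0)\ll\frac1n,
\]
since each $\mathbb{P}(\nu_j=0)\gg1$. So Lemma \ref{euler} gives
\begin{equation}\label{Zbound}
|\ZZ_{\nu\Phi}(u,v)|+|\ZZ_{\epsilon\nu\Phi}(u,v)|\ll n^{-2}\E^*\big[\Psi|F_n(u)F_n(v)|\big].
\end{equation}

By positivity, $\avP{\Phi Y^2}\ll n\avH{\nu\Phi Y^2}$. By Poisson summation, for $|\theta|\le\pi$,
\[
\Big|\sum_aW\Big(\frac{a-\nn/2}H\Big)e^{ia\theta}\Big|^2\ll\frac{H^2}{(1+H|\theta|)^A}.
\]
Now \eqref{cov} and \eqref{Zbound} give \eqref{ubY}.

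For $0<x<1$ and $|z|=1$ we have $|1-z|\le x^{-1/2}|1-xz|$. Apply this to the inverse zeros of $\LL$, leaving out one zero at $1$ when $\kappa=1$ and $\epsilon=-1$. It gives $n^{-2\kappa}\Lambda_\kappa^2\ll\LL(e^{-2/n})\LL(e^{-1/n})$. Then \eqref{ubL} follows in the same way from the first formula of Proposition \ref{second}, whose denominators are $\gg1/n$ in modulus.
\end{proof}

We use mollifiers of the type introduced by Radziwi\l\l\ and Soundararajan \cite{RS}. Let $H$ be large, let $h$ be a small fixed multiple of $H$, and put
\[
X_j=\sum_{Q\in I_j(h)}\frac{\lambda(Q)X(Q)}{\sqrt{|Q|}},\qquad E_j(x)=\sum_{i\le2j}\frac{x^i}{i!},
\]
\[
B=h^{1/2}\prod_jE_j(-X_j),\qquad B'=h^{-1/2}\prod_jE_j(X_j).
\]
Their lengths are $O(h)$, and we fix the ratio $h/H<1$ so that they are at most $H/8$. The even function $E_j(x)E_j(-x)$ has derivative $x^{2j}(E_j(x)-E_j(-x))/(2j)!$, which is non-negative for $x\ge0$. Hence
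\begin{equation}\label{BB}
B>0,\qquad B'>0,\qquad BB'\ge1.
\end{equation}
Also $E_j(x)\le e^x(1+e^{4|x|-2j})$. Put $\Xi=\prod_j(1+e^{4|X_j|-2j})$ and $\Psi_B=h^{1/2}\Xi\exp(-\sum_jX_j)$. Then $B\le\Psi_B$, and changing $X(Q)$ changes $\log\Psi_B$ by at most $20|Q|^{-1/2}$. When every $X(Q)$ is $\pm1$, \eqref{rs} gives $F_h(1)\asymp h^{-1/2}\exp(\sum_jX_j)$, so that
\begin{equation}\label{BF}
\Psi_B\ll\Xi/F_h(1),\qquad B'\ll\Xi F_h(1).
\end{equation}

\begin{lemma}\label{moll}
Let $i\in\{0,1,2\}$, $\tau\in\{i-1,i\}$ and $|\Re z|\le2$. There is a constant $C$ such that
\[
\E^*\big[\Xi^2|F_h(e^{z/h})|^iF_h(1)^{-\tau}\big]\ll(1+|z|)^C.
\]
Also, $\E^*|F_{y'}(u)/F_y(u)|^2\ll y'/y$ for $1\le y\le y'\le n$ and $|u|=1+O(1/n)$.
\end{lemma}

\begin{proof}
Put $u=e^{z/h}$ and weight $\E^*$ by $|F_h(u)|^iF_h(1)^{-\tau}$. After normalization the $X(Q)$ are still independent, with means $O(|Q|^{-1/2})$. So $e^{8|X_j|}$ has bounded mean, and therefore so has $\Xi^2$. It remains to bound the total weight.

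This is an Euler product. The terms of order $|Q|^{-1/2}$ cancel on averaging over the sign, so the factor at $Q$ differs from its value at $u=1$ by $O(|u^{\deg Q}-1|/|Q|)$. These differences sum to $O(\log(2+|z|))$. At $u=1$ the product is $1$ or $\E^*F_h(1)$, which is bounded by \eqref{rs}. The last assertion follows from \eqref{rs} and the expansion in the proof of Lemma \ref{euler}, with $v=\bar u$.
\end{proof}

\section{Main proposition}

\begin{proposition}\label{main}
Let $Y$ be as in \eqref{defY}. For every $\eta>0$ there are $\delta>0$ and $H_0$ such that
\[
\avP{|Y|}\le\eta\qquad\text{and}\qquad\avP{|Y|B}\le\eta
\]
whenever $H_0\le H\le\delta n$.
\end{proposition}

\begin{proof}
We construct an event which has probability close to $1$ but carries little of the mean square of $Y$. Let $J$ be a large integer, let $k$ be large in terms of $J$, and put $k_i=k^i$. For $1\le i\le J$ and $x\in e^{-k_i}\mathbb{Z}\cap[\frac1{2J},2J]$, define
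\[
\xi_{i,x}=\sum_{H<\deg Q\le e^{k_i}H}\frac{\lambda(Q)X(Q)}{\sqrt{|Q|}}\cos\Big(\frac{x\deg Q}H\Big).
\]
We take $\delta<e^{-k_J}$. Let $\xi$ be the vector of all these sums; its dimension does not depend on $H$. Let $\mathcal{C}$ be the closed set defined by
\[
\xi_{i,x}\le k_i+k_i^{1/4}\qquad\text{for all }i,x.
\]

By \eqref{rs} and the central limit theorem, as $H\to\infty$ the law of $\xi$ under $\E^*$ tends, with all moments, to the centred Gaussian law $\mu^*$ with covariances
\[
\operatorname{Cov}(\xi_{i,x},\xi_{j,x'})=\int_1^{\exp\min(k_i,k_j)}\cos(xy)\cos(x'y)\frac{dy}y.
\]
For real $t$, let $\E_t$ be $\E^*$ weighted by $|F_n(e^{it/H})/F_H(e^{it/H})|^2$ and normalized. Under $\E_t$ the $X(Q)$ remain independent, and for $H<\deg Q\le n$,
\[
\E_tX(Q)=\frac{2\lambda(Q)}{\sqrt{|Q|}}\cos\Big(\frac{t\deg Q}H\Big)+O\Big(\frac1{|Q|}\Big).
\]
So the law of $\xi$ under $\E_t$ tends, with all moments, to a Gaussian law $\mu_t$. It has the same covariances as $\mu^*$, and $\xi_{i,x}$ has mean $2\int_1^{\exp k_i}\cos(xy)\cos(ty)\,dy/y$. Each moment is bounded uniformly in $t$ and $H$. Put $\mu=\int\mu_t\,dt/(1+t^2)$.

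The variance of $\xi_{i,x}$ in these Gaussian laws is $k_i/2+O_J(1)$. By the union bound,
\[
\mu^*(\overline{\mathcal{C}^c})\ll_J\sum_{i\le J}e^{k_i}\exp\Big(-\frac{(k_i+k_i^{1/4})^2}{k_i+O_J(1)}\Big)\ll_Je^{-2k^{1/4}}.
\]
Next let $1/J\le|t|\le J$, and for each $i$ choose a grid point $x_i$ within $e^{-k_i}$ of $|t|$. Under $\mu_t$ the mean of $\xi_{i,x_i}$ is $k_i+O_J(1)$, and the correlation between two of these $J$ variables is $O_J(k^{-1/2})$. As $k\to\infty$, the variables $(\xi_{i,x_i}-k_i)/\sqrt{k_i/2}$ therefore tend to independent standard Gaussians, while on $\mathcal{C}$ each is at most $2k^{-1/4}$. Hence $\mu_t(\mathcal{C})\le2^{-J}+o(1)$. The remaining $t$ have weight $O(1/J)$. So we can fix $k$ such that
\[
\mu(\mathcal{C})\ll1/J,\qquad\mu^*(\overline{\mathcal{C}^c})\ll1/J.
\]
From here on, implied constants are independent of $J$ and $k$.

Lemma \ref{major} provides positive polynomials $p\ge\mathbf{1}_{\mathcal{C}}$ and $p'\ge\mathbf{1}_{\mathcal{C}^c}$ with $\int p\,d\mu\ll1/J$ and $\int p'd\mu^*\ll1/J$. The Dirichlet polynomials $p(\xi)$ and $p'(\xi)$ have length $O_{p,p',k,J}(H)$. We take $\delta$ so small that $B^2p(\xi)$, $Bp(\xi)$ and $B'p'(\xi)$ have length at most $\min(\delta_0/2,1/4)n$. Since $\nabla\log p$ is bounded and $\xi$ involves only primes of degree above $H$, the function $\Psi_B^\tau p(\xi)$ is regular for $\tau=1,2$ once $H$ is large.

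Apply \eqref{ubY} with $\Phi=B^\tau p(\xi)$. The expectation factors over the three ranges $\deg Q\le h$, $h<\deg Q\le H$ and $H<\deg Q\le n$. By \eqref{BF} and Lemma \ref{moll},
\[
\frac Hn\E^*\big[\Psi_B^\tau p(\xi)|F_n(e^{it/H})|^2\big]\ll(1+|t|)^C\,\E_tp(\xi).
\]
Take $A=C+2$ and use dominated convergence. The same argument applies with $p$ replaced by $1$. For large $H$ and $\tau=1,2$, we get
\[
\avP{Y^2B^\tau p(\xi)}\ll1/J,\qquad\avP{Y^2B^\tau}\ll1.
\]
By Lemma \ref{weil}(i), independence, \eqref{BF} and Lemma \ref{moll}, we also have
\[
\avP{B'}\ll1,\qquad\avP{B'p'(\xi)}\ll1/J,\qquad\avP{p'(\xi)}\ll1/J.
\]
Split the primes according to whether $\xi\in\mathcal{C}$. By \eqref{BB} and the Cauchy--Schwarz inequality,
\begin{align*}
\avP{|Y|}&\le\avP{Y^2Bp(\xi)}^{1/2}\avP{B'}^{1/2}+\avP{Y^2B}^{1/2}\avP{B'p'(\xi)}^{1/2}\ll J^{-1/2},\\
\avP{|Y|B}&\le\avP{Y^2B^2p(\xi)}^{1/2}+\avP{Y^2B^2}^{1/2}\avP{p'(\xi)}^{1/2}\ll J^{-1/2}.
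\end{align*}
Since $J$ is arbitrary, the proposition follows.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

Let $100\log n\le H\le n/100$. Fix an even smooth function $W_0$, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. Let $Y_\kappa$ be the sum $Y$ formed with $W(x)=(-x)^\kappa W_0(x)$, and put $\epsilon_\kappa^*=1+(-1)^\kappa\epsilon$. By \eqref{fe},
\begin{equation}\label{split}
\Lambda_\kappa=S_\kappa+H^\kappa Y_\kappa,
\end{equation}
where
\[
S_\kappa=\epsilon_\kappa^*\sum_{a\le\nn/2-H}\Big(\frac{\nn}2-a\Big)^\kappa\Big(1-W_0\Big(\frac{a-\nn/2}H\Big)\Big)c_a.
\]

Let $\Phi$ be $1$ or $B$. We have $\|S_\kappa\Phi\|\ll n^5q^{n/2-3H/8}$, so Lemma \ref{weil}(i) gives $\avP{S_\kappa\Phi}=\E^*[S_\kappa\Phi]+o(1)$. Put
\[
\mathcal{G}_\kappa(u)=\sum_{a\ge0}\E^*[\epsilon_\kappa^*\Phi c_a]u^a.
\]
By Lemma \ref{euler} its coefficients are $O(q^{H/4-a/8})$. The cutoff in $S_\kappa$ affects only $a\ge n/2$, so we may remove it. Thus
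\begin{equation}\label{diag}
\avP{S_0\Phi}=\mathcal{G}_0(1)+o(1),\qquad\avP{S_1\Phi}=\frac{\nn}2\mathcal{G}_1(1)-\mathcal{G}_1'(1)+o(1).
\end{equation}

Now take $\Phi=1$ and $H=100\log n$. For $Q\mid M$ we have
\[
\frac{L_Q(1)-L_Q(-1)}{L_Q(1)+L_Q(-1)}=\frac{a_Q}{|Q|}.
\]
Hence $\mathcal{G}_0(1)=C_E^+$ and $\mathcal{G}_1(1)=C_E^-$, while $\mathcal{G}_1'(1)$ is a constant. By Proposition \ref{main}, $\avP{|Y_\kappa|}=o(1)$. Both formulas now follow from \eqref{split} and \eqref{diag}, since $\nn/2=2g+O(1)$. The last assertion of the theorem is clear from \eqref{fe} and \eqref{const}. \qed

\section{Proof of Theorem \ref{thm2}}

We keep this notation, and take $\Phi=B$ and $H=\delta n$ with $\delta$ small. Implied constants do not depend on $\delta$, and $n$ is large in terms of $\delta$. By \eqref{rs}, the primes of degree above $h$ contribute a factor $1+o(1)$ to $\mathcal{G}_\kappa$. So for $|u|\le q^{1/8}$,
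\[
\mathcal{G}_\kappa(u)=(1+o(1))\E^*[\epsilon_\kappa^*BF_h(u)].
\]
We have $\epsilon^*_\kappa\ge0$, and the hypothesis of the theorem says that $\E^*\epsilon_\kappa^*\ge1$. By \eqref{BB} and the Cauchy--Schwarz inequality,
\[
1\le\E^*[\epsilon_\kappa^*BF_h(1)]\cdot\E^*[\epsilon_\kappa^*B'/F_h(1)].
\]
The second factor is bounded, by \eqref{BF} and Lemma \ref{moll}. Hence $\mathcal{G}_\kappa(1)\ge c$ for some $c>0$ independent of $\delta$. The same lemma gives $\mathcal{G}_1(u)\ll1$ for $|u-1|\le1/h$, so $\mathcal{G}_1'(1)\ll h\ll\delta n$.

Apply Proposition \ref{main} with $\eta=c/4$, and fix $\delta$ small enough. Then \eqref{split} and \eqref{diag} give
\[
n^{-\kappa}\avP{\Lambda_\kappa B}\ge c-O(\delta)-c/4-o(1)\ge c/2.
\]
On the other hand, \eqref{ubL}, \eqref{BF} and Lemma \ref{moll} give
\[
n^{-2\kappa}\avP{\Lambda_\kappa^2B^2}\ll n/h\ll1/\delta.
\]
By the Cauchy--Schwarz inequality, the proportion of $P\in\mathcal{P}_n$ with $\Lambda_\kappa\ne0$ is $\gg\delta$. \qed

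\section{Checking the constants}

The leading coefficient in \cite[Theorem 1.2]{BF} is
\[
2(\log q)\big(\mathcal{A}_E(1;1)-\epsilon_0\mathcal{A}_E(M;1)\big)L(\Sym^2E,1).
\]
There $\mathcal{A}_E(N;1)L(\Sym^2E,1)$ is the Euler product of $\sum_{Nf=\square}\lambda(f)|f|^{-1/2}$. Its factor at $Q$ is $\frac12(L_Q(1)-L_Q(-1))$ if $Q\mid N$, and $\frac12(L_Q(1)+L_Q(-1))$ otherwise. So that coefficient equals $2(\log q)C_E^-/L_\infty(1)$. This agrees with Theorem \ref{thm1}, since the Euler product in \cite{BF} runs over the finite primes only. In the same way, $C_E^+$ is the sum of the two diagonal terms given by the recipe of \cite{CFKRS}.

\begin{thebibliography}{CFKRS}

\bibitem[AK]{AK} J. C. Andrade and J. P. Keating, \emph{Mean value theorems for $L$-functions over prime polynomials for the rational function field}, Acta Arith. 161 (2013).

\bibitem[BP]{BP} S. Baluyot and K. Pratt, \emph{Dirichlet $L$-functions of quadratic characters of prime conductor at the central point}, J. Eur. Math. Soc. 24 (2022).

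\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem[BDPW]{BDPW} J. Bergstr\"om, A. Diaconu, D. Petersen and C. Westerland, \emph{Hyperelliptic curves, the scanning map, and moments of families of quadratic $L$-functions}, arXiv:2302.07664.

\bibitem[BF]{BF} H. M. Bui and A. Florea, \emph{Moments of Dirichlet $L$-functions with prime conductors over function fields}, Finite Fields Appl. 64 (2020).

\bibitem[BFKR]{BFKR} H. M. Bui, A. Florea, J. P. Keating and E. Roditty-Gershon, \emph{Moments of quadratic twists of elliptic curve $L$-functions over function fields}, Algebra Number Theory 14 (2020).

\bibitem[CFKRS]{CFKRS} J. B. Conrey, D. W. Farmer, J. P. Keating, M. O. Rubinstein and N. C. Snaith, \emph{Integral moments of $L$-functions}, Proc. London Math. Soc. 91 (2005).

\bibitem[De]{De} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980).

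\bibitem[DP]{DP} A. Diaconu and V. Pa\c{s}ol, \emph{Moduli of hyperelliptic curves and multiple Dirichlet series}, arXiv:1808.09667.

\bibitem[DPP]{DPP} A. Diaconu, V. Pa\c{s}ol and A. A. Popa, \emph{Quadratic Weyl group multiple Dirichlet series of type $D_4^{(1)}$}, 2025.

\bibitem[ES]{ES} J. Ellenberg and M. Shusterman, \emph{Averages of arithmetic functions over conductors of function fields}, arXiv:2601.01242.

\bibitem[FH]{FH} K. Ford and H. Halberstam, \emph{The Brun--Hooley sieve}, J. Number Theory 81 (2000).

\bibitem[SGA1]{SGA} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem[Ha1]{Ha1} A. J. Harper, \emph{Moments of random multiplicative functions, I: Low moments, better than squareroot cancellation, and critical multiplicative chaos}, Forum Math. Pi 8 (2020).

\bibitem[Ha2]{Ha2} A. J. Harper, \emph{The typical size of character and zeta sums is $o(\sqrt x)$}, arXiv:2301.04390.

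\bibitem[HW]{HW} A. Hatcher and N. Wahl, \emph{Stabilization for mapping class groups of $3$-manifolds}, Duke Math. J. 155 (2010).

\bibitem[KS]{KS} M. Kapranov and V. Schechtman, \emph{Shuffle algebras and perverse sheaves}, Pure Appl. Math. Q. 16 (2020).

\bibitem[KPS]{KPS} P. Koymans, C. Pagano and M. Shusterman, \emph{Chowla's non-vanishing conjecture over $\F_q(T)$}, arXiv:2609.11855.

\bibitem[Li]{Li} X. Li, \emph{Moments of quadratic twists of modular $L$-functions}, Invent. Math. 237 (2024).

\bibitem[Lu]{Lu} G. Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.

\bibitem[Ma]{Ma} Z. Y. Ma, \emph{Optimal homological vanishing: cancellation of character sums and Patterson's conjecture over $\F_q[t]$}, arXiv:2606.26440.

\bibitem[MPPR]{MPPR} J. Miller, P. Patzt, D. Petersen and O. Randal-Williams, \emph{Uniform twisted homological stability}, arXiv:2402.00354.

\bibitem[Mi]{Mi} J. S. Milne, \emph{On a conjecture of Artin and Tate}, Ann. of Math. 102 (1975).

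\bibitem[MM]{MM} J. W. Milnor and J. C. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. 81 (1965).

\bibitem[OA]{OA} OpenAI, \emph{Goldfeld's analytic density conjecture and the $2$-converse for elliptic curves}, preprint, 2026, github.com/openai/math.

\bibitem[RS]{RS} M. Radziwi\l\l\ and K. Soundararajan, \emph{Moments and distribution of central $L$-values of quadratic twists of elliptic curves}, Invent. Math. 202 (2015).

\bibitem[Sa]{Sa} W. Sawin, \emph{General multiple Dirichlet series from perverse sheaves}, J. Number Theory 262 (2024).

\bibitem[SW]{SW} W. Sawin and I. Whitehead, \emph{Functional equations of axiomatic multiple Dirichlet series, Weyl groupoids, and quantum algebra}, arXiv:2507.08662.

\bibitem[Sec]{Sec} \emph{The second moment of quadratic Dirichlet $L$-functions of prime conductor}, arXiv:2612.25932.

\bibitem[SY]{SY} K. Soundararajan and M. P. Young, \emph{The second moment of quadratic twists of modular $L$-functions}, J. Eur. Math. Soc. 12 (2010).

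\bibitem[Ta]{Ta} J. Tate, \emph{On the conjectures of Birch and Swinnerton-Dyer and a geometric analog}, S\'eminaire Bourbaki, Exp. 306 (1966).

\bibitem[WX]{WX} V. Y. Wang and M. W. Xu, \emph{Harper's beyond square-root conjecture}, arXiv:2405.04094.

\end{thebibliography}

\end{document}
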